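\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\une}{u^{\nu,\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp inviscid limit around a small obstacle]
{Flow around a small obstacle and the sharp rate of the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider no-slip flow with viscosity $\nu$ outside an obstacle of size $\eps$. Iftimie, Lopes Filho and Nussenzveig Lopes proved convergence in $L^2$ to the full-space Euler flow, at the rate $\nu^{1/2}$, when $\eps/\nu$ is below a small constant. We show that in the plane the true size of the error in this range is $\nu+\nu^{3/4}/\log(\nu/\eps)$, with matching upper and lower bounds, provided that the initial data are well prepared and the Euler velocity does not vanish at the obstacle. We also show, in two and three dimensions and under the original hypotheses, that $\eps/\nu$ need not be small for convergence: it may grow like a small multiple of $\log(1/\nu)$.
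\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to measure how much a small obstacle disturbs a slightly viscous incompressible flow. Let $\Omega\subset\R^n$, $n=2,3$, be a smooth bounded domain with connected exterior, and let $\Pi_\eps=\R^n\setminus\eps\overline\Omega$. Let $u$ be a smooth Euler flow in $\R^n\times[0,T]$ with initial velocity $u_0$. Let $\une$ be a no-slip Navier--Stokes flow in $\Pi_\eps$, with viscosity $\nu$ and initial velocity $\vartheta$, extended by zero to the obstacle. We compare the two quantities
\[
E_0=\|\vartheta-u_0\|_{L^2(\R^n)},\qquad
E=\sup_{0\le t\le T}\|\une(t)-u(t)\|_{L^2(\R^n)}.
\]

Our main result concerns the plane. If $u(0,t)\neq0$ on $[0,T]$, if $\eps\le c\nu$ with $c$ small, and if $E_0=\mathcal O(\eps)$, then $E$ is bounded above and below by constant multiples of
\[
\nu+\frac{\nu^{3/4}}{\log(\nu/\eps)}.
\]
The condition on $E_0$ holds for the data generated by a fixed compactly supported vorticity. In addition, for $n=2,3$ and arbitrary data, we prove that $E\to0$ whenever $E_0\to0$, $\nu\to0$ and $\eps\le c\nu\log(1/\nu)$.

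For a fixed obstacle the vanishing viscosity limit is a classical open problem, tied by Kato's criterion \cite{Ka} to the dissipation near the wall. The simultaneous limit was introduced by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN}. They proved that $E\le C(E_0+\sqrt\nu)$ when the local Reynolds number, which is proportional to $\eps/\nu$, is small enough. They asked whether this smallness can be weakened or removed, and what the difference $\une-u$ looks like. Their method has since been applied to porous media \cite{LM}, to a moving body \cite{Y} and to inhomogeneous fluids \cite{HS}. In the last of these works, H\"ubner-Rosenau and Schr\"oder improve the rate to $\mathcal O(\nu)$ in dimension three, still for small $\eps/\nu$, and they point out that their argument does not seem to extend to the plane. To our knowledge, $\sqrt\nu$ has remained the best planar rate.

The energy method stops at $\sqrt\nu$ because it bounds $E^2$ together with the dissipation, and the latter really is of order $\nu$ when $\eps$ is comparable to $\nu$. To go further one must show that almost all the energy of the disturbance is dissipated. We do this by dominating the wake by a parabolic potential of the path of the obstacle, written in Lagrangian coordinates. Pointwise majorants for quadratic equations come from Kalton and Verbitsky \cite{KV}, and were used for the Navier--Stokes equations by Lemari\'e-Rieusset \cite{LR}. The model for our estimates is the steady wake in a uniform stream, studied by Finn and Smith \cite{FS}. The extension to large $\eps/\nu$ is much simpler: it combines the energy argument of \cite{ILN} with Hopf's cutoff \cite{Ho}.

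Section 2 contains the statements and proofs. Section 3 applies them to compactly supported initial vorticity. In Section 4 we interpret the rate and describe what remains open.

\section{Main theorem}

We normalize the obstacle so that $\overline\Omega$ lies in the unit ball $B_1$. The problem under study is
\[
\left\{\begin{array}{ll}
\partial_t\une+\une\cdot\nabla\une+\nabla p^{\nu,\eps}=\nu\Delta\une,\quad \dv\une=0&\text{in }\Pi_\eps,\\
\une=0&\text{on }\partial\Pi_\eps,\\
\une=\vartheta&\text{at }t=0,
\end{array}\right.
\]
where $\vartheta$ is divergence-free, tangent to the boundary, and $E_0<\infty$. For $n=2$ we take the unique solution with $\une-u\in C([0,T];L^2)\cap L^2(0,T;H^1)$. For $n=3$ we take any Leray solution satisfying the energy inequality.

By a smooth Euler flow we mean a bounded one whose space-time derivatives of positive order all belong to $L^\infty(0,T;L^2)$, and which has finite energy if $n=3$. For the lower bounds we always assume $\curl u\not\equiv0$. The positive constants $c$ and $C$ depend only on $\Omega$, $u$ and $T$. We write $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ for the $L^p$ norm and the $L^2$ product on the full space, and $\PP$ for the full-space Leray projector.

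\begin{theorem}\label{main}
Let $n=2$ and assume that $u(0,t)\ne0$ for $0\le t\le T$. For $\eps<\nu$ set
\[
\eta=\frac1{\log(\nu/\eps)},\qquad \beta=\Bigl(\eta+\frac{E_0^2}{\nu^2}\Bigr)^{1/2}.
\]
There exist $c,C>0$ such that, if $\nu+\beta\le c$, then
\[
c\,(\nu+\eta\,\nu^{3/4})\le E\le C\,(\nu+\beta^2\nu^{3/4}).
\]
The two bounds are of the same order when $E_0\le\nu\sqrt\eta$.
\end{theorem}

The second statement places no condition on $E_0$ or on $\eps/\nu$.

\begin{theorem}\label{general}
Let $n=2$ or $3$.
\begin{enumerate}
\item There exist $C,C_1>0$ such that, for all $\eps,\nu\in(0,1]$,
\[
E\le C\bigl(E_0+\nu+e^{C_1\eps/\nu}\sqrt{\nu\eps^{n-2}}\bigr).
\]
In particular, if $0<\alpha<1/2$ and $C_1\eps\le\alpha\nu\log(1/\nu)$, then $E\le C(E_0+\nu^{1/2-\alpha})$.
\item For all $\eps,\nu\le c$ we have $E\ge c\nu$. If $n=2$ and $u(0,\cdot)\not\equiv0$, then also $E\ge c\nu^{3/4}/\log(1/\eps)$.
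\end{enumerate}
\end{theorem}

\subsection{Two technical lemmas}
In this subsection and the next we work under the hypotheses of Theorem \ref{main}. Let $u^\nu$ be the full-plane Navier--Stokes flow with initial velocity $u_0$. The classical $H^k$ energy estimate for the difference (see \cite[Chapter 3]{MB}) gives
\begin{equation}\label{full}
\sup_{[0,T]}\|u^\nu-u\|_{H^k}\le C_k\nu .
\end{equation}
We rescale so that the viscosity is one. Set $S=T/\nu\geq1$, $\rho=\eps/\nu$ and
\[
U(x,t)=u^\nu(\nu x,\nu t),\qquad w(x,t)=\une(\nu x,\nu t)-U(x,t),\qquad 0\le t\le S.
\]
Then $w$ is divergence-free in $\R^2$, $w=-U$ in $\rho\Omega$, and $\|w(0)\|_2\le\beta$. With $\omega=\curl U$ we have
\[
|\nabla^kU|\le C_k\nu^k,\quad |\partial_tU|\le C\nu,\quad
\|\nabla\omega\|_4\le C\nu^{3/2},\quad |U(0,t)|\ge c.
\]

The flow $\Phi_t$ of $U$ preserves area, and $|\nabla^k\Phi_t^{\pm1}|\le C_k\nu^{k-1}$ for $k\ge1$. For points $z=(x,t)$ and $z'=(x',t')$ of the slab $\R^2\times[0,S]$ define
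\[
d(z,z')=|\Phi_t^{-1}(x)-\Phi_{t'}^{-1}(x')|+|t-t'|^{1/2}.
\]
In Lagrangian coordinates this is the usual parabolic metric, of homogeneous dimension four. Since $U$ is bounded,
\begin{equation}\label{compare}
|\Phi_t^{-1}(x)-\Phi_{t'}^{-1}(x')|+|t-t'|\ \asymp\ |x-x'|+|t-t'|.
\end{equation}
Let $z_s=(0,s)$. Our majorant for the wake is
\[
h(z)=\int_0^S\frac{ds}{(1+d(z,z_s))^2}.
\]
Its values at points a bounded distance apart are comparable, and $h\ge c$ for $|x|\le2$. We also set $\mathcal K=d^{-3}+\nu d^{-2}$.

\begin{lemma}\label{weight}
We have $\|h(t)\|_\infty+\|h(t)\|_4\le C$, $\|h(t)\|_2\le C\nu^{-1/4}$, and
\[
\int_{\R^2\times[0,S]}\mathcal K(z,z')\,h(z')^2\,dz'\le Ch(z).
\]
\end{lemma}

\begin{proof}
The curve $\gamma(s)=\Phi_s^{-1}(0)$ satisfies $\nabla\Phi_s(\gamma)\gamma'=-U(0,s)$. Hence $|\gamma'|\asymp1$ and $|\gamma''|\le C\nu$. So $[0,S]$ is the union of a bounded number of intervals on which $\gamma$ is uniformly bi-Lipschitz. Writing $d_s=d(z,z_s)$, we deduce that $|\{s:d_s\le a\}|\le Ca$ for all $a>0$. A dyadic sum then gives
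\[
\int_{\{d_s\ge a\}}(1+d_s)^{-2}\,ds\le C(1+a)^{-1},\qquad a\ge0.
\]
In particular $h\le C$. For $p=2,4$, write $h^p$ as a $p$-fold integral and single out the variable with the smallest distance. This yields
\begin{equation}\label{power}
h(z)^p\le C\int_0^S(1+d_s)^{-p-1}\,ds.
\end{equation}
Integration in $x$ gives $\|h(t)\|_p^p\le C\int_0^S(1+|t-s|)^{(1-p)/2}ds$, which proves the bounds on the norms.

Now fix $z$ and $s$, and put $a=d(z,z')$, $b=1+d(z',z_s)$, $\delta=1+d_s$. Then $a+b\ge\delta$. Splitting the slab into $\{a\le\delta/2\}$, $\{b\le\delta/2\}$ and the remainder, we find
\[
\int a^{-3}b^{-3}\,dz'\le C\delta^{-2}.
\]
Moreover $a^{-2}b^{-3}\le4\delta^{-2}(a^{-3}+b^{-3})$, and the integral of $a^{-3}+b^{-3}$ over the slab is at most $C\sqrt S$. Thus $\int\mathcal K\,b^{-3}dz'\le C\delta^{-2}$. We integrate in $s$ and use \eqref{power} with $p=2$.
\end{proof}

\begin{lemma}\label{kernel}
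Fix $z_0=(x_0,t_0)$ and $\ell\in\{0,1\}$. Let $\theta$ solve
\begin{equation}\label{adj}
\partial_t\theta+U\cdot\nabla\theta+\Delta\theta=0\quad(t<t_0),\qquad\theta(t_0)=\theta_0,
\end{equation}
where $|\nabla^k\theta_0(y)|\le(\ell+|y-x_0|)^{-1-k}$ for $0\le k\le3$. Then, with $\delta=\ell+d(z,z_0)$,
\[
|\nabla^k\theta(z)|\le C\delta^{-2}(\delta^{-1}+\nu)^{k-1},\qquad k=1,2,3.
\]
\end{lemma}

\begin{proof}
Fix $z=(x,t)$ and set $\tau=t_0-t$, $m=\max(\ell,\sqrt\tau)$ and $\xi=\Phi_{t_0}\Phi_t^{-1}(x)$. Then $\delta\asymp m+|\xi-x_0|$.

In Lagrangian coordinates, \eqref{adj} is a uniformly parabolic equation in divergence form without drift. The spatial derivatives of order $j$ of its coefficients are $\mathcal O(\nu^j)$, and $\nu\sqrt\tau\le C$. Aronson's Gaussian upper bound \cite{Ar} and interior estimates at scale $\sqrt\tau$ therefore show that the fundamental solution of \eqref{adj} satisfies
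\[
|\nabla_x^k\Gamma(x,t;y,t_0)|\le C\tau^{-1-k/2}e^{-c|\xi-y|^2/\tau},\qquad0\le k\le3.
\]

If $\sqrt\tau>\ell$, use a smooth cutoff at scale $m$ to split off the part of $\theta_0$ near $x_0$. This part is supported in $B(x_0,2m)$ and has $L^1$ norm at most $Cm$. Its contribution to $|\nabla^k\theta(z)|$ is at most
\[
Cm^{-1-k}e^{-c|\xi-x_0|^2/m^2}\le C\delta^{-1-k}.
\]
Let $\theta_1$ be the remaining part, with $\theta_1=\theta_0$ if $\sqrt\tau\le\ell$. Then $|\nabla^j\theta_1(y)|\le C(m+|y-x_0|)^{-1-j}$.

The solution with terminal value $\theta_1$ is $\mathbb E\,\theta_1(Y(x))$, where $Y$ is the stochastic flow of $dY=U(Y,s)\,ds+\sqrt2\,dB_s$ from $t$ to $t_0$. The noise is additive, so Gronwall's inequality gives $|\nabla^jY|\le C\nu^{j-1}$ on every path. By the chain rule, the contribution of $\theta_1$ is at most
\[
C\sum_{j=1}^k\nu^{k-j}\int\frac{\Gamma(x,t;y,t_0)}{(m+|y-x_0|)^{1+j}}\,dy
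\le C\sum_{j=1}^k\nu^{k-j}\delta^{-1-j}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}}\leavevmode

\smallskip
\emph{Step 1. Notation.}
Let $\mathcal V$ be the space of divergence-free fields in $H^1(\R^2)$ that vanish on $\rho\Omega$. With $\Sigma=w\otimes w+U\otimes w+w\otimes U$, the equation for $w$ reads
\begin{equation}\label{weak}
\la\partial_tw,\phi\ra=\la\Sigma-\nabla w,\nabla\phi\ra,\qquad\phi\in\mathcal V.
\end{equation}

Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $\chi(x)=\zeta(\eta\log(1/|x|))$. Given a smooth divergence-free field $\phi=\nabla^\perp\psi$, normalize $\psi(0)=0$ and define $R\phi=\nabla^\perp(\chi\psi)$. This field equals $\phi$ in $B_\rho$ and vanishes outside $B_1$. In $B_1$ we have $\chi\le C\eta\log(1/|x|)$ and $|\nabla^k\chi|\le C\eta|x|^{-k}\mathbf 1_{|x|\ge\rho}$ for $k=1,2$. Since $|\psi|\le|x|\,\|\phi\|_{L^\infty(B_1)}$ there, we get
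\begin{equation}\label{R}
\|R\phi\|_2\le C\eta\|\phi\|_{L^\infty(B_1)},\qquad
\|\nabla R\phi\|_2\le C\sqrt\eta\,\|\phi\|_{C^1(B_1)}.
\end{equation}

Let $J$ be a Fourier multiplier with smooth radial symbol $0\le j\le1$, where $j=1$ on $B_1$ and $j=0$ outside $B_2$. Partition $[0,S]$ into intervals $I$ of equal length between $1/2$ and $1$. A \emph{cell} $Q$ is the product of a unit lattice square and such an interval. Put
\[
h_Q=\sup_Qh,\qquad \|v\|_h=\sup_Qh_Q^{-1}\|v\|_{L^4(Q)}.
\]
Fix $t_*\in(0,S]$. All norms below are taken over $t\le t_*$. Define $X=X_1+X_2+X_3$, where
\begin{align*}
X_1&=\inf\{\|v\|_h+\|k\|_{L^4_{x,t}}:\ w=v+k\},\\
X_2&=\sup_t\bigl(\|Jw\|_\infty+\nu^{1/4}\|Jw\|_2\bigr),\\
X_3&=\sup_t\|(1-J)w\|_2+\sup_I\|\nabla(1-J)w\|_{L^2(\R^2\times I)}.
\end{align*}
Since $w\in C_tL^2\cap L^2_tH^1\subset L^4_{x,t}$, the quantity $X$ is continuous in $t_*$, and its limit as $t_*\to0$ is at most $C\beta$.

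In Steps 2 and 3 we assume $X\le1$. Lemma \ref{weight} and Bernstein's inequality then give
\begin{equation}\label{basic}
\begin{gathered}
\sup_t\|w\|_2\le\nu^{-1/4}X,\qquad\|w\|_{L^4(\R^2\times I)}\le CX,\\
\sup_t\|w\|_{L^2(B_1)}+\|\nabla w\|_{L^2(B_1\times I)}+\|\Sigma\|_{L^2(B_1\times I)}\le CX.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. High frequencies.}
We claim that
\begin{equation}\label{near}
X_3^2\le C\Theta,\qquad\Theta=\beta^2+(\sqrt\eta+\sqrt\nu)X^2+X^4.
\end{equation}
Set $r=RU$ and $W=w+r$, so that $W\in L^2_t\mathcal V$ and $\partial_tW\in L^2_t\mathcal V'$. By \eqref{R}, $\|r\|_{H^1}+\|\partial_tr\|_2\le C\sqrt\eta$. With $Z=X+\sqrt\eta$ we thus have
\[
\|JW\|_\infty+\|W\|_{L^2(B_1)}+\nu^{1/4}\|W\|_2\le CZ.
\]

We need a symmetric high-frequency cutoff that respects the no-slip condition. Consider $L=RJ$ as an operator on the divergence-free fields in $L^2(\R^2)$. Then $Lg$ is supported in $\overline B_1$, and
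\[
\|Lg\|_{H^1}\le C\sqrt\eta\,\|Jg\|_\infty\le C\sqrt\eta\,\min(\|g\|_2,\|g\|_4).
\]
By duality, $\|L^*W\|_2+\|L^*W\|_{4/3}\le C\sqrt\eta\,Z$. The operator $P=J-L$ maps boundedly into $\mathcal V$. We may therefore test \eqref{weak} with
\[
W-PP^*W=MW+AW,\qquad M=1-J^2,\quad A=LJ+JL^*-LL^*.
\]
Put $q=\la W,MW\ra$, $e=\la W,AW\ra$ and $D=\la\nabla W,M\nabla W\ra$. As $PP^*$ is symmetric and independent of time,
\begin{equation}\label{hf}
\tfrac12(q+e)'=\la\Sigma-\nabla w,\nabla(M+A)W\ra+\la\partial_tr,(M+A)W\ra.
\end{equation}

Write $AW=\phi_1+\phi_2$, with $\phi_1=L(JW-L^*W)$ and $\phi_2=JL^*W$. The field $\phi_1$ is supported in $\overline B_1$, and
\[
\|\phi_1\|_{H^1}+\|\phi_2\|_{H^1}+\|\phi_2\|_{W^{2,4/3}}\le C\sqrt\eta\,Z.
\]
Since $e=\la W,\phi_1+LJW\ra$, we have $|e|\le C\sqrt\eta\,Z^2$. In \eqref{hf} we estimate the terms with $\phi_1$ by the local bounds in \eqref{basic}. For $\phi_2$ we use
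\[
|\la\Sigma-\nabla w,\nabla\phi_2\ra|\le\|w\|_4^2\|\nabla\phi_2\|_2+C\|w\|_4\|\phi_2\|_{W^{2,4/3}}.
\]
It follows that the terms containing $A$ on the right of \eqref{hf} have $L^1(I)$ norm at most $C\sqrt\eta\,Z^2$.

The symbol of $M$ takes values in $[0,1]$ and vanishes on $B_1$. Hence $q\le D$ and $\|MW\|_{H^1}\le C\sqrt D$. Substituting $w=W-r$ in the linear terms, we bound the terms containing $M$ by
\[
-D+C(\sqrt\eta+\|w\|_4^2)\sqrt D-\la U\cdot\nabla W+W\cdot\nabla U,MW\ra.
\]
Here $\la U\cdot\nabla W,MW\ra=-\la[J,U\cdot\nabla]W,JW\ra$. The commutator has kernel $\nabla\check\jmath(x-y)\cdot(U(y)-U(x))$, so its norm on $L^2$ is at most $C\nu$. The last term in the display is therefore at most $C\nu\|W\|_2^2\le C\sqrt\nu\,Z^2$.

Altogether, $(q+e)'+D\le g$ with $g\ge0$ and
\[
q(0)+\sup_t|e|+\sup_I\int_Ig\,dt\le C\Theta.
\]
Since $q\le D$, we have $(q+e)'+(q+e)\le g+|e|$, whence $\sup_tq\le C\Theta$. Integration over $I$ then gives $\int_ID\,dt\le C\Theta$. As $(1-j)^2\le1-j^2$, this proves \eqref{near}.

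\smallskip
\emph{Step 3. The wake.}
We claim that
\begin{align}
\sup_t\|w\|_2&\le C\bigl(\beta+X_3+\nu^{-1/4}(\sqrt\eta\,X+X^2)\bigr),\label{L2}\\
X_1+X_2&\le C\bigl(\beta+X_3+\sqrt\eta\,X+X^2\bigr).\label{far}
\end{align}
Fix $t_0\le t_*$ and a Schwartz vector field $\varphi$. Solve \eqref{adj} with $\theta_0=\Delta^{-1}\curl\varphi$, and set $\phi=\nabla^\perp\theta$. Then
\begin{equation}\label{phi}
\partial_t\phi+U\cdot\nabla\phi+\Delta\phi=\phi\cdot\nabla U,\qquad\phi(t_0)=\PP\varphi,
\end{equation}
so that $\|\phi(t)\|_p\le C_p\|\varphi\|_p$ for $1<p<\infty$. Up to constants, the convolution kernels of $\Delta^{-1}\curl$ and $\Delta^{-1}\curl J$ satisfy the hypothesis of Lemma \ref{kernel}, with $\ell=0$ and $\ell=1$ respectively. That lemma therefore applies to $\phi$ by superposition.

By \eqref{weak}, the functional
\[
\mathcal F(\phi)=\la w,\phi\ra\Big|_0^{t_0}-\int_0^{t_0}\bigl(\la w,\partial_t\phi\ra+\la\Sigma-\nabla w,\nabla\phi\ra\bigr)dt
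\]
vanishes on fields with values in $\mathcal V$. Hence $\mathcal F(\phi)=\mathcal F(R\phi)$. We insert \eqref{phi} and use the identity $w\cdot(\phi\cdot\nabla U)-\phi\cdot(w\cdot\nabla U)=-\omega w^\perp\cdot\phi$ to obtain
\begin{multline*}
\la w(t_0),\varphi\ra=\la w(0),\phi(0)\ra+\int_0^{t_0}\la w\otimes w,\nabla\phi\ra\,dt\\
-\int_0^{t_0}\la\omega w^\perp,\phi\ra\,dt+\mathcal F(R\phi).
\end{multline*}
The four terms define, by duality, a decomposition
\[
w=w_1+\mathcal B(w\otimes w)+w_3+w_4,
\]
where $\mathcal B$ is linear. We estimate its parts in turn.

(a) \emph{Square integrable sources.} For a symmetric tensor $G$, the field $y=w_1+\mathcal BG$ solves
\[
\partial_ty+\PP\bigl(U\cdot\nabla y+(\nabla U)^Ty+\dv G\bigr)=\Delta y,\qquad y(0)=w(0).
\]
The energy estimate, the bound $S\|\nabla U\|_\infty\le C$ and Ladyzhenskaya's inequality give
\begin{equation}\label{lin}
\|w_1\|_{L^\infty_tL^2\cap L^4_{x,t}}\le C\beta,\qquad
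\|\mathcal BG\|_{L^\infty_tL^2\cap L^4_{x,t}}\le C\|G\|_{L^2_{x,t}}.
\end{equation}
Choose $w=v+k$ with $\|v\|_h+\|k\|_{L^4_{x,t}}\le2X$. Split $w\otimes w=G'+G''$, where $G'$ is the restriction to $\{|v|>|k|\}$. Then $|G'|\le4|v|^2$ and $|G''|\le4|k|^2$. In particular \eqref{lin} applies to $G''$, with $\|G''\|_{L^2_{x,t}}\le CX^2$.

(b) \emph{Self-interaction of the wake.} We have $\|G'\|_{L^2(Q)}\le CX^2h_Q^2$, and Lemma \ref{kernel} gives
\[
|\mathcal BG'(z)|\le C\int\mathcal K(z,z')|G'(z')|\,dz'.
\]
Summing over cells and using Lemma \ref{weight}, we bound the integral over $\{d\ge1\}$ by $CX^2h(z)$. The integral over $\{d<1\}$ involves only boundedly many neighboring cells. By the parabolic Hardy--Littlewood--Sobolev inequality, the kernel $d^{-3}$ maps $L^2_{x,t}$ to $L^4_{x,t}$. So this second part has $L^4(Q)$ norm at most $CX^2h_Q^2\le CX^2h_Q$.

At a fixed time $t_0$ we split differently. Times before $t_0-1$ contribute at most $CX^2h$ pointwise, as above. Times in $[t_0-1,t_0]$ contribute at most $CX^2$ in $L^2(\R^2)$, by \eqref{lin} and \eqref{basic}. Consequently
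\[
\|\mathcal BG'\|_h+\sup_t\bigl(\|J\mathcal BG'\|_\infty+\nu^{1/4}\|\mathcal BG'\|_2\bigr)\le CX^2.
\]

(c) \emph{The background vorticity.} Since $|\omega|\le C\nu$,
\[
\|w_3(t)\|_2\le C\nu\int_0^t\|w\|_2\,ds.
\]
Also $\curl(\omega w^\perp)=w\cdot\nabla\omega$, so
\[
\|\PP(\omega w^\perp)\|_4\le C\|w\cdot\nabla\omega\|_{4/3}\le C\nu^{3/2}\|w\|_2.
\]
Using $\|\phi\|_{4/3}\le C\|\varphi\|_{4/3}$ we get $\|w_3(t)\|_4\le C\sqrt\nu\,\sup_t\|w\|_2$. Hence
\[
\|w_3\|_{L^4_{x,t}}+\sup_t\|Jw_3\|_\infty\le C\nu^{1/4}\sup_t\|w\|_2.
\]

(d) \emph{The force exerted by the obstacle.} By \eqref{R} and \eqref{basic},
\[
|\mathcal F(R\phi)|\le C\sqrt\eta\,X\sum_I\ \sup_{B_1\times(I\cap[0,t_0])}\bigl(|\phi|+|\nabla\phi|+|\partial_t\phi|\bigr).
\]
Suppose that $\varphi$ is supported in $\{|x_0|>2\}$. By \eqref{compare}, the points $z_0=(x_0,t_0)$ of its support are at $d$-distance at least $c$ from $B_1\times[0,t_0]$. Lemma \ref{kernel} and \eqref{phi} then show that, on $B_1\times\{s\}$,
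\[
|\phi|+|\nabla\phi|+|\partial_t\phi|\le C\int\frac{|\varphi(x_0)|\,dx_0}{(1+d(z_0,z_s))^2}.
\]
If $\phi$ is generated by $J\varphi$ instead, the case $\ell=1$ gives the same bound with no condition on the support. Summing over $I$, we conclude that
\[
|w_4|\le C\sqrt\eta\,Xh\ \text{ for }|x|>2,\qquad|Jw_4|\le C\sqrt\eta\,Xh\ \text{ everywhere}.
\]

We now collect the estimates. Inequality \eqref{L2} follows from $\|w\|_2\le X_3+\|Jw\|_2$, from (a)--(d), and from Gronwall's lemma. Inserting \eqref{L2} into (c), we get the bound \eqref{far} for $X_2$. To bound $X_1$, take on $\{|x|>2\}$ the new decomposition
\[
v=\mathcal BG'+w_4,\qquad k=w_1+\mathcal BG''+w_3,
\]
and take $v=w$, $k=0$ on $\{|x|\le2\}$. On the latter set $h\ge c$, while $\|w\|_{L^4(Q)}\le C(X_2+X_3)$ by Ladyzhenskaya's inequality. This proves \eqref{far}.

\smallskip
\emph{Step 4. Conclusion.}
By \eqref{near} and \eqref{far}, as long as $X\le1$ we have
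\[
X\le C\bigl(\beta+(\eta+\nu)^{1/4}X+X^2\bigr).
\]
If $\nu+\beta$ is small, continuity in $t_*$ gives
\begin{equation}\label{closed}
X\le C\beta\qquad\text{for }t_*=S.
\end{equation}
Then \eqref{L2} yields $\sup_t\|w\|_2\le C(\beta+\beta^2\nu^{-1/4})$. In the original variables this reads
\[
\sup_{[0,T]}\|\une-u^\nu\|_2\le C(\beta\nu+\beta^2\nu^{3/4}),
\]
and \eqref{full} finishes the proof. \qed

\subsection{Proof of the lower bounds}
We return to the original variables and now write $w=\une-u$. In $\Pi_\eps$,
\begin{equation}\label{diff}
\partial_tw+(u+w)\cdot\nabla w+w\cdot\nabla u-\nu\Delta w+\nabla\pi=\nu\Delta u.
\end{equation}
There is a divergence-free $\phi\in C_c^\infty((\R^n\setminus\{0\})\times(0,T))$ with $\int\la\Delta u,\phi\ra\,dt\ne0$. Otherwise $\curl u$ would be harmonic and square integrable, hence zero. For small $\eps$, testing \eqref{diff} with $\phi$ gives $\nu\le C(E+E^2)$. Thus
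\begin{equation}\label{lownu}
E\ge c\nu.
\end{equation}

Now let $n=2$, and let $I_0$ be a short closed interval on which $u(0,t)\ne0$. Put $\ell=\sqrt\nu$. We may assume $E\le\nu^{3/4}$, since otherwise there is nothing more to prove. As $E\ge\|u(t)\|_{L^2(\eps\Omega)}\ge c\eps$ on $I_0$, we then have $\eps\le C\nu^{1/4}\ell$. We bound the dissipation in terms of $E$ by means of a corrector shaped like a wake.

Let $\Psi_t$ be the flow of $u$. If $I_0$ is short enough, the regular arc $\{\Psi_t^{-1}(0):t\in I_0\}$ lies, in suitable Cartesian coordinates, on a smooth graph $a_2=f(a_1)$. Define $\sigma(\Psi_t(a),t)=a_2-f(a_1)$. Then
\[
\partial_t\sigma+u\cdot\nabla\sigma=0,\qquad\nabla\sigma\ne0,\qquad\sigma(0,t)=0\ \text{ on }I_0.
\]
It follows that $u(0,t)=b(t)\nabla^\perp\sigma(0,t)$ with $b$ smooth. So, if $\psi$ is the stream function of $u$ with $\psi(0,t)=0$, then $\psi-b\sigma$ vanishes to second order at $x=0$. Take $\kappa\in C_c^\infty(\R)$ equal to one near zero, and set
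\[
r=\nabla^\perp\bigl[b\,\kappa(|x|)\,\kappa(\sigma/\ell)\,\sigma+\kappa(|x|/\ell)(\psi-b\sigma)\bigr].
\]
Then $r=u$ in $B_{c\ell}\supset\eps\Omega$, the support of $r$ has area at most $C\ell$, and
\[
|r|+\ell|\nabla r|+\ell^2|\Delta r|+|\partial_tr+u\cdot\nabla r|\le C.
\]
The last bound holds for the first summand because functions of $\sigma$ are transported by $u$. The second summand of $r$ has bounded first derivatives in $x$ and $t$.

Testing \eqref{diff} with $w+r$, which vanishes on the obstacle, gives
\begin{multline*}
\frac d{dt}\Bigl(\frac12\|w\|_2^2+\la w,r\ra\Bigr)+\nu\|\nabla w\|_2^2
=\la w,\partial_tr+u\cdot\nabla r+\nu\Delta r\ra\\
+\la w\otimes w,\nabla r\ra+\la\nu\Delta u-w\cdot\nabla u,w+r\ra.
\end{multline*}
The right side is at most $C(E+\nu)\nu^{1/4}+CE^2\nu^{-1/2}$. Since $c\nu\le E\le\nu^{3/4}$, we obtain
\begin{equation}\label{diss}
\int_{I_0}\|\nabla w\|_2^2\,dt\le C\nu^{-3/4}E.
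\end{equation}

For $a\ge\eps$, let $J_a$ be the multiplier with symbol $j(a\xi)$. The Cauchy--Schwarz inequality in Fourier variables gives
\begin{equation}\label{cap}
\Bigl|\frac1{|\eps\Omega|}\int_{\eps\Omega}w\,dx-J_aw(0)\Bigr|^2\le C\log\frac{2a}\eps\,\|\nabla w\|_2^2.
\end{equation}
Indeed, the difference of the two symbols is $\mathcal O(a|\xi|)$ for $|\xi|\le1/a$, is bounded for $|\xi|\le2/\eps$, and is a fixed $L^2$ function of $\eps\xi$ for larger $|\xi|$. Since $w=-u$ in $\eps\Omega$, the average in \eqref{cap} has modulus at least $c$ on $I_0$.

With $a=1$, the value $|J_1w(0)|\le CE$ is small. So \eqref{diss} and \eqref{cap} give $E\ge c\nu^{3/4}/\log(1/\eps)$, which completes the proof of Theorem \ref{general}(2).

Under the hypotheses of Theorem \ref{main} we take $a=\nu$ instead. By \eqref{closed} and \eqref{full}, $|J_\nu w(0)|\le C(\beta+\nu)$ is small. Hence $E\ge c\eta\nu^{3/4}$. Together with \eqref{lownu}, this completes the proof of Theorem \ref{main}. \qed

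\subsection{Proof of Theorem \ref{general}(1)}
Let $\varrho(x)=\dist(x,\Omega)$, and fix $\varrho_0>0$ so small that $\varrho$ is smooth in $\{0<\varrho<2\varrho_0\}$. For $0<\lambda\le1$ consider Hopf's cutoff $\chi_\lambda=\zeta(\lambda\log(\varrho_0/\varrho))$, extended by one to $\overline\Omega$. It satisfies
\[
\chi_\lambda+|\nabla\chi_\lambda|\le C\lambda/\varrho\ \text{ outside }\overline\Omega,\qquad
\|\chi_\lambda\|_{C^2}\le C\Lambda,\quad\Lambda=e^{2/\lambda}.
\]
Write $u=\curl\psi$ with $\psi$ smooth and $\psi(0,t)=0$, where $\curl\psi$ means $\nabla^\perp\psi$ if $n=2$. Set $r=\curl(\chi_\lambda(x/\eps)\psi)$. This field equals $u$ near $\eps\overline\Omega$, is supported in $B_{C\eps}$, and satisfies
\[
|r|\le\frac{C\lambda\eps}{\dist(x,\eps\Omega)}\ \text{ in }\Pi_\eps,\qquad
|r|+|\partial_tr|+\eps|\nabla r|\le C\Lambda.
\]

Let $V=u-r$ and $W=\une-V$. The relative energy inequality is
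\begin{multline*}
\frac12\frac d{dt}\|W\|_2^2+\nu\|\nabla W\|_2^2\le
-\la W\cdot\nabla W,r\ra-\la V\cdot\nabla W,r\ra+\nu\la\nabla r,\nabla W\ra\\
+\la\partial_tr+r\cdot\nabla u+\nu\Delta u-W\cdot\nabla u,W\ra.
\end{multline*}
For $n=3$ it holds after integration from $0$ to $t$. As in \cite[Section 2.2]{ILN}, one obtains it by combining the energy inequality for $\une$ with the weak formulation tested against $V$.

Hardy's inequality in $\Pi_\eps\cap B_{C\eps}$ has a constant independent of $\eps$, by scaling. It bounds the first term on the right by $C_0\lambda\eps\|\nabla W\|_2^2$. Choose
\[
\lambda=(1+2C_0\eps/\nu)^{-1},
\]
so that this is at most half of the dissipation. The next two terms are at most $C\Lambda^2(\eps^{n/2}+\nu\eps^{n/2-1})\|\nabla W\|_2$. The last one is at most $C(\Lambda\eps^{n/2}+\nu+\|W\|_2)\|W\|_2$. Young's inequality now gives
\[
\frac d{dt}\|W\|_2^2\le C\|W\|_2^2+C\nu^2+C\Lambda^4\Bigl(1+\frac{\eps^2}{\nu^2}\Bigr)\nu\eps^{n-2}.
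\]
Since $\Lambda=e^{2+4C_0\eps/\nu}$ and $\|r\|_2\le C\Lambda\eps^{n/2}$, Gronwall's lemma completes the proof. \qed

\section{Compactly supported initial vorticity}

Let $\omega_0\in C_c^\infty(\R^n\setminus\{0\})$ be nonzero, and divergence-free if $n=3$. Let $u_0$ be its full-space Biot--Savart velocity. Let $\vartheta$ be the divergence-free field in $\Pi_\eps$ with curl $\omega_0$ that is tangent to the boundary and decays at infinity. For $n=2$ we prescribe zero circulation around the obstacle, and for $n=3$ we assume that $\Pi_\eps$ is simply connected.

For small $\eps$ it is known that $E_0\le C\eps$ if $n=2$ \cite[Section 3]{ILN}, and that $E_0\le C\eps^{3/2}$ if $n=3$ \cite{IK}. In the plane this gives $E_0\le\nu\sqrt\eta$ once $\eps/\nu$ is small. Theorems \ref{main} and \ref{general} therefore have the following consequence.

\begin{corollary}
Consider the data above, assume that $u$ is smooth on $[0,T]$, and let $\nu$ be sufficiently small.
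\begin{enumerate}
\item If $n=2$, $u(0,t)\ne0$ on $[0,T]$ and $\eps\le c\nu$, then
\[
E\asymp\nu+\frac{\nu^{3/4}}{\log(\nu/\eps)}.
\]
\item Fix any $N>0$ and let $\eps\le N\nu$. Then $E\le C_N\sqrt\nu$ if $n=2$, and $c\nu\le E\le C_N\nu$ if $n=3$.
\item In both dimensions $E\to0$ as $\nu\to0$, uniformly for $\eps\le c\nu\log(1/\nu)$.
\end{enumerate}
\end{corollary}

The condition on $u(0,t)$ holds for short times whenever $u_0(0)\ne0$. It holds for all times if, for example, $\omega_0$ is a radial vortex of nonzero total vorticity supported in a disk that does not contain the origin.

\section{Physical interpretation and conclusions}

The rate in Theorem \ref{main} agrees with the following heuristic picture. By Lamb's formula \cite{La}, a small cylinder in a stream of unit speed feels a drag of order $\eta\nu$. The corresponding momentum deficit is carried along the streakline issuing from the obstacle. In unit time it spreads over a strip of width $\sqrt\nu$. The velocity defect in that strip is of order $\eta\sqrt\nu$, so its $L^2$ norm is of order $\eta\nu^{3/4}$. The energy left in the wake, $\eta^2\nu^{3/2}$, is a vanishing fraction of the work $\eta\nu$ done by the drag.

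Estimate \eqref{closed} is a rigorous counterpart of this picture. In rescaled variables, and up to a remainder of size $\beta$ in $L^4_{x,t}$, the disturbance is bounded in each cell by $C\beta h$. The corollary also shows how hard it is to hide a planar obstacle. In the setting of its first item, the full-plane rate $\mathcal O(\nu)$ is recovered exactly when $\log(\nu/\eps)$ is at least of order $\nu^{-1/4}$.

Several questions remain open. First, we have weakened the restriction on the size of the obstacle but have not removed it. We prove nothing about convergence when $\eps$ is much larger than $\nu\log(1/\nu)$. Second, the upper bound in Theorem \ref{main} uses $E_0\le c\nu$ and $u(0,t)\neq0$. Some condition on the data is necessary, since $E\ge E_0$, but we do not know whether $E\le C(E_0+\nu^{3/4})$ holds for all data and all smooth $u$ when $\eps\le c\nu$. Third, when $\eps/\nu$ is a large constant, our results only place the planar error between $c\nu^{3/4}/\log(1/\nu)$ and $C(E_0+\sqrt\nu)$. Closing this gap would require knowing how much energy a possibly unstable two-dimensional wake can retain.

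\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{FS} R. Finn and D. R. Smith, \emph{On the stationary solutions of the Navier--Stokes equations in two dimensions}, Arch. Rational Mech. Anal. 25 (1967), 26--39.

\bibitem{Ho} E. Hopf, \emph{Ein allgemeiner Endlichkeitssatz der Hydrodynamik}, Math. Ann. 117 (1941), 764--775.

\bibitem{HS} E. H\"ubner-Rosenau and J. Schr\"oder, \emph{The vanishing viscosity limit for the inhomogeneous incompressible Navier--Stokes equations around a small obstacle}, arXiv:2610.38881.

\bibitem{IK} D. Iftimie and J. P. Kelliher, \emph{Remarks on the vanishing obstacle limit for a 3D viscous incompressible fluid}, Proc. Amer. Math. Soc. 137 (2009), 685--694.

\bibitem{ILN} D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Incompressible flow around a small obstacle and the vanishing viscosity limit}, Comm. Math. Phys. 287 (2009), 99--115; arXiv:0801.4935.

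\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{Ka} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.

\bibitem{LM} C. Lacave and A. Mazzucato, \emph{The vanishing viscosity limit in the presence of a porous medium}, Math. Ann. 365 (2016), 1527--1557.

\bibitem{La} H. Lamb, \emph{Hydrodynamics}, 6th edition, Cambridge University Press, 1932.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity}, J. Funct. Anal. 274 (2018), 659--694.

\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Y} X. You, \emph{A small rigid body immersed in a three-dimensional viscous fluid and the vanishing viscosity limit}, arXiv:2608.22380.

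\end{thebibliography}

\end{document}
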